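# A short proof of the optimal trade-off for distributed identity testing with limited shared randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Canonne, Han, Sun and Tyagi determined how many users are needed to test the identity of a distribution when the users share $s$ random bits and are constrained in communication or privacy. Their main tool is a randomness-optimal domain compression theorem. We give short, self-contained proofs of the compression theorem and of the matching upper and lower bounds. Compression follows from a union bound over the vertices of a polytope, and needs no error amplification. The lower bound follows from a walk with orthonormal steps, which defeats all seeds at once.

## 1. Introduction

### The theorems

A server knows a distribution $q$ on $[k]$, where $k\ge2$. Each of $n$ users holds an independent sample from an unknown distribution $p$. All parties see a uniform seed $u\in\{0,1\}^s$ and have private coins. User $i$ sends the server one message through a channel $W_{u,i}(y\mid x)$ with countable output alphabet. The channels obey one of two constraints.

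* **Communication:** messages have $\ell\ge1$ bits.
* **Privacy:** $W(y\mid x)\le e^{\rho}\,W(y\mid x')$ for all $x,x',y$, where $0<\rho\le1$.

The server must accept if $p=q$ and reject if $\mathrm{TV}(p,q)=\frac12\|p-q\|_1>\varepsilon$. In each case it may err with probability at most a fixed $\delta\in(0,\frac12)$. Let $n^*$ be the least number of users that suffices for every $q$.

**Theorem 1** ([1, Theorems 1.1 and 1.2]). *Under the communication and privacy constraints, respectively,*
$$
n^*=\Theta\left(\frac{\sqrt k}{\varepsilon^2}\sqrt{\frac{k}{2^\ell}\vee1}\,\sqrt{\frac{k}{2^{s+\ell}}\vee1}\right)
\qquad\text{and}\qquad
n^*=\Theta\left(\frac{k}{\varepsilon^2\rho^2}\sqrt{\frac{k}{2^{s}}\vee1}\right).
$$
*The upper bounds hold for all $\varepsilon\in(0,1)$. The users need not know $q$, and under privacy each sends one bit. The lower bounds hold for $\varepsilon\le\varepsilon_0$, where $\varepsilon_0<1$ is any constant. They hold already for uniform $q$, provided that $\varepsilon<1-1/k$, so that alternatives exist.*

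Implicit constants depend only on $\delta$ and, in the lower bounds, on $\varepsilon_0$. The lower-bound proof in [1] treats $\varepsilon$ below a small constant. Some restriction is necessary: if $\varepsilon\ge1-\delta/k$, one user solves the communication problem by reporting whether her sample $x$ has $q(x)\ge\delta/k$.

Write $\Psi p$ for the image of $p$ under a map $\Psi$.

**Theorem 2** (domain compression). *Let $0<\delta<1$, and let $k,d\ge1$ and $t\ge60/\delta$ be integers. There are maps $\Psi_{u,a}:[k]\to[2\lceil k/d\rceil]$, for $u\in[d]$ and $a\in[t]$, with the following property. For any distributions $p,q$, all but at most $\delta d$ values of $u$ satisfy*
$$
\sum_{a=1}^t\mathrm{TV}(\Psi_{u,a}p,\Psi_{u,a}q)\ \ge\ \frac{\mathrm{TV}(p,q)}{4\sqrt d}.
$$

This contains the compression theorem [1, Theorem 3.2]. Given $2\le L\le k$, let $d$ be the least power of two that is at least $k/\lfloor L/2\rfloor$, and take $\delta=\frac12$ and $t=128$. A uniform pair $(u,a)$ gives a map into $[L]$. With probability at least $1/256$, this map retains at least a fraction $\theta=1/(512\sqrt d)=\Theta(\sqrt{L/k})$ of the distance. It uses $\log_2d+7\le2\log_2(1/\theta)$ random bits.

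### Previous work

The cases $s=0$ and $s=\infty$ of Theorem 1 are due to Acharya, Canonne and Tyagi [2, 3] and Acharya, Canonne, Freitag and Tyagi [4]; see also the survey [5]. The only proof of the full trade-off that I know of is the one in [1]. Compression by fully random or four-wise independent hashing is easier to analyze, but it loses at least a constant factor in $s$, which appears in the exponent. The same loss occurs in a recent Gaussian analogue by Canonne and Nimitt [6].

### What is new

The rates are those of [1]. The contribution is the proof, which replaces each hard step.

| Step | In [1] | Here |
|---|---|---|
| Compression | Least eigenvalues of random matrices, via an anti-concentration theorem, subexponential tails and nets in two norms | A union bound over vertices |
| Small error | Amplification on expander graphs | Built into Theorem 2 |
| Private-coin test | Two protocols, using imported testers | One statistic and Chebyshev's inequality |
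| Hard instance | Imported from [2]; far with constant probability | A short walk; always far, and always a distribution |
| Many seeds | Semimaxmin fluctuations, with good and bad seeds | One inequality, valid for every seed |

No result on distribution testing or random matrices is assumed, including the cases $s=0$ and $s=\infty$. As in [1], the compression maps come from the probabilistic method.

Several ideas are borrowed.

* Compressing block by block is from [1]. Perturbing along small eigenvalues and applying Ingster's second-moment method is from [1, 2].
* Statements like Lemma 3 are classical in the theory of Kashin embeddings and random polytopes [7, 8]. A union bound over defining constraints is familiar from geometric sampling [9] and random polytopes [10].
* Lemma 4 extends the one-bit Hadamard scheme of [11, 1], using weights in the spirit of [12].
* The walk in Lemma 5 freezes large coordinates, as Lovett and Meka do [13]. Making its steps orthonormal turns the analysis of its progress into a dimension count.

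### Notation

To treat both constraints together, put
$$
(\tau,\kappa)=\begin{cases}(\min(2^\ell,k),\,1)&\text{for communication,}\\ (\rho^2,\,\rho^2)&\text{for privacy.}\end{cases}
$$
From Section 3 on, let
$$
d=\min(2^s,\ k\kappa/\tau),\qquad n_0=\frac{k^{3/2}}{\tau\sqrt d}.
$$
In both cases, Theorem 1 says that $n^*=\Theta(n_0/\varepsilon^2)$. We write $\|\cdot\|$ for the Euclidean norm and the operator norm.

## 2. Domain compression

**Lemma 3.** *Let $v_1,\dots,v_{30d}$ be independent and uniform in $\{\pm1\}^d$. With probability greater than $1-2^{-d}$, every $x\in\mathbb R^d$ satisfies $\max_j|\langle v_j,x\rangle|\ge\|x\|/2$.*

*Proof.* For fixed $y$, we have $\mathbb E\langle v_j,y\rangle^2=\|y\|^2$ and $\mathbb E\langle v_j,y\rangle^4\le3\|y\|^4$. The Paley–Zygmund inequality states that $\Pr[X>\frac14\mathbb EX]\ge\frac9{16}(\mathbb EX)^2/\mathbb EX^2$ for $X\ge0$. Hence
$$
\Pr\big[\,|\langle v_j,y\rangle|\le1\,\big]\le\tfrac{13}{16}\qquad\text{whenever }\|y\|\ge2.
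$$

If the conclusion fails, the polytope
$$
\mathcal P=\{y\in[-2,2]^d:\ |\langle v_j,y\rangle|\le1\text{ for all }j\}
$$
contains a point of norm $2$. By convexity, it has a vertex of norm at least $2$. Every vertex is the unique solution of some $d$ of the $62d$ equations $y_i=\pm2$, $\langle v_j,y\rangle=\pm1$.

Fix the indices and signs of $d$ equations, and condition on the at most $d$ vectors $v_j$ that occur in them. Suppose that these equations have a unique solution $y$, and that $\|y\|\ge2$. At least $29d$ vectors are still independent and uniform, so $y\in\mathcal P$ with probability at most $(13/16)^{29d}$. The failure probability is therefore at most
$$
\binom{62d}{d}\left(\tfrac{13}{16}\right)^{29d}\le\Big(62e\left(\tfrac{13}{16}\right)^{29}\Big)^d<0.41^d.\qquad\blacksquare
$$

*Proof of Theorem 2.* Draw independent uniform vectors $v_{u,a}\in\{\pm1\}^d$ for $u\in[d]$ and $a\in[t]$. Say that $u$ *misses* $x\in\mathbb R^d$ if $\max_a|\langle v_{u,a},x\rangle|<\|x\|/2$.

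A set of at least $\delta d/2$ values of $u$ owns at least $30d$ vectors. By Lemma 3, the probability that all its members miss a common $x$ is less than $2^{-d}$. There are at most $2^d$ such sets. So we can fix the vectors in such a way that every $x$ is missed by fewer than $\delta d/2$ values of $u$.

Cut $[k]$ into $\lceil k/d\rceil$ blocks of size $d$, padding the last with symbols of probability zero. Let $\Psi_{u,a}$ send the $i$th symbol of block $j$ to $(j,v_{u,a}(i))$. Let $x_j\in\mathbb R^d$ be the $j$th block of $p-q$.

For uniform $u$, the expected sum of $\|x_j\|_1$ over the missed blocks is at most $\frac\delta2\|p-q\|_1$. By Markov's inequality, this sum is at most $\frac12\|p-q\|_1$ with probability at least $1-\delta$. For such $u$, the triangle and Cauchy–Schwarz inequalities give
$$
\sum_a\|\Psi_{u,a}p-\Psi_{u,a}q\|_1\ \ge\ \sum_{a,j}|\langle v_{u,a},x_j\rangle|\ \ge\sum_{j\text{ not missed}}\frac{\|x_j\|_1}{2\sqrt d}\ \ge\ \frac{\|p-q\|_1}{4\sqrt d}.\qquad\blacksquare
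$$

## 3. The upper bound

One private-coin test serves both constraints.

**Lemma 4.** *Let $B,K$ be powers of two, let $L=BK$, and let $0<\alpha,\varepsilon\le1$. On the domain $[B]\times[K]$, one can distinguish $p=q$ from $\mathrm{TV}(p,q)\ge\varepsilon$ with error less than $\delta$, using no shared randomness and*
$$
O\big(L^{3/2}/(\delta B\alpha^2\varepsilon^2)\big)
$$
*users. A user holding $(g,i)$ sends only $g$ and a random sign with mean $\alpha$ or $-\alpha$.*

*Proof.* **The test.** Let $H\in\{\pm1\}^{K\times K}$ be a Hadamard matrix, so that $\|Hx\|^2=K\|x\|^2$. Put $m=\lceil32\sqrt L/(\delta\alpha^2\varepsilon^2)\rceil$. Take two teams, each with $m$ users of each type $j\in[K]$, for $2Km$ users in all. A user of type $j$ holding $(g,i)$ sends $g$ and a sign $Y$ with mean $\alpha H_{ji}$.

Let $p_g,q_g$ be the marginal probabilities of $g$, and put $r_g=q_g+1/B$. The server turns the message into the vector $Ye_{g,j}/\sqrt{r_g}\in\mathbb R^{B\times K}$, where $e_{g,j}$ is a standard basis vector. It then subtracts the mean that this vector would have under $q$. Summing over each team and dividing by $m$ gives two i.i.d. vectors $S,S'$. The server rejects if $\langle S,S'\rangle\ge\alpha^2\varepsilon^2/2$.

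**The mean.** Let $x_g=(p-q)(g,\cdot)\in\mathbb R^K$. The mean $\mu$ of $S$ has entries $\alpha(Hx_g)_j/\sqrt{r_g}$. Thus $\|\mu\|=\alpha\Delta$, where
$$
\Delta^2:=\sum_g\frac{K\|x_g\|^2}{r_g}\ \ge\ \sum_g\frac{\|x_g\|_1^2}{r_g}\ \ge\ 2\,\mathrm{TV}(p,q)^2. \tag{1}
$$
Both inequalities are Cauchy–Schwarz; the second uses $\sum_gr_g=2$.

**The variance.** Each user contributes a vector with one nonzero entry before centering. So the covariance $\Sigma$ of $S$ is at most, in the positive semidefinite order, the diagonal matrix with entry $p_g/(mr_g)$ at $(g,j)$. The Frobenius norm is monotone on positive semidefinite matrices. Using $p_g/r_g\le1+\|x_g\|_1/r_g$, then $1/r_g\le B$ and (1), we get
$$
\|\Sigma\|_F\le\frac{\sqrt K}{m}\Big(\sum_g\frac{p_g^2}{r_g^2}\Big)^{1/2}\le\frac{\sqrt L}{m}(1+\Delta).
$$
Put $D=\max(\Delta,\varepsilon)$. Since $\varepsilon^2(1+\Delta)\le2D^2$, we have $\|\Sigma\|_F\le\delta\alpha^2D^2/16$. The statistic $\langle S,S'\rangle$ has mean $\alpha^2\Delta^2$ and variance
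$$
\|\Sigma\|_F^2+2\mu^\top\Sigma\mu\ \le\ \|\Sigma\|_F^2+2\alpha^2D^2\|\Sigma\|_F\ <\ \delta\alpha^4D^4/4.
$$
By Chebyshev's inequality, it differs from its mean by less than $\alpha^2D^2/2$ with probability greater than $1-\delta$. On this event the answer is correct. Indeed, if $p=q$ then $\Delta=0$ and $D=\varepsilon$, and if $\mathrm{TV}(p,q)\ge\varepsilon$ then $D=\Delta\ge\varepsilon$. $\blacksquare$

*Proof of the upper bound in Theorem 1.* Pad the domain so that $k$ is a power of two. This changes $n_0$ by at most a constant factor. Now $d$ is a power of two with $d\le\min(2^s,k)$, so the seed supplies a uniform $u\in[d]$. Take the maps of Theorem 2 for error $\delta/2$, with $t=O(1)$ a power of two.

Each user privately draws a uniform $a\in[t]$ and replaces her sample $X$ by $(a,\Psi_{u,a}(X))$. Given $u$, the new samples are i.i.d. on $L=2tk/d$ symbols, and the server knows the new reference distribution.

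The new distance is the average over $a$ of $\mathrm{TV}(\Psi_{u,a}p,\Psi_{u,a}q)$. It is zero if $p=q$. If $\mathrm{TV}(p,q)>\varepsilon$, it is at least $\varepsilon/(4t\sqrt d)$ with probability at least $1-\delta/2$. Run Lemma 4 at this distance, with error $\delta/2$ and the following parameters.

* For communication, take $B=\tau/2$ and $\alpha=1$. There are $\tau\le2^\ell$ possible messages, and $B$ divides $L$ because $d\le k/\tau$.
* For privacy, take $B=1$ and $\alpha=\tanh(\rho/2)\ge\rho/3$. The message is one bit, with likelihood ratios at most $(1+\alpha)/(1-\alpha)=e^\rho$.

In both cases $B\alpha^2\ge\tau/9$, so the number of users is
$$
O\left(\frac{(k/d)^{3/2}}{\tau\,\varepsilon^2/d}\right)=O(n_0/\varepsilon^2).\qquad\blacksquare
$$

## 4. The lower bound

We find a large subspace about which the messages reveal little, and perturb the uniform distribution inside it. The perturbation needs bounded coordinates, a large norm and light tails. The next lemma provides all three in any subspace.

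Call a random vector $Z$ *$\gamma$-subgaussian* if $\mathbb Ee^{\langle\theta,Z\rangle}\le e^{\gamma^2\|\theta\|^2/2}$ for all vectors $\theta$.

**Lemma 5.** *Every subspace $V\subseteq\mathbb R^k$ supports a $1$-subgaussian random vector $Z$ that always satisfies $\|Z\|_\infty\le2$ and $\|Z\|^2\ge\frac12\dim V$.*

*Proof.* Start at $Z_0=0$. While $2j<\dim V$, choose by a fixed rule a unit vector $w_{j+1}\in V$ that

* is orthogonal to $w_1,\dots,w_j$, and
* vanishes on every coordinate $i$ with $|Z_j(i)|\ge1$.

Set $Z_{j+1}=Z_j+\sigma_{j+1}w_{j+1}$, where $\sigma_{j+1}$ is a fresh uniform sign. By orthogonality $\|Z_j\|^2=j$, so at most $j$ coordinates have $|Z_j(i)|\ge1$. We have thus imposed at most $2j<\dim V$ linear conditions, and $w_{j+1}$ exists.

Let $Z$ be the last point, so that $\|Z\|^2\ge\frac12\dim V$. A coordinate moves only while its absolute value is below $1$, and then by at most $1$. Hence $\|Z\|_\infty\le2$.

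Finally, $b_j=\langle\theta,w_j\rangle$ is determined before $\sigma_j$ is drawn. Since $\cosh b\le e^{b^2/2}$, successive conditioning gives $\mathbb E\exp\sum_j(\sigma_jb_j-b_j^2/2)\le1$. Now $\sum_j\sigma_jb_j=\langle\theta,Z\rangle$, and $\sum_jb_j^2\le\|\theta\|^2$ by orthonormality. So $Z$ is $1$-subgaussian. $\blacksquare$

### The information in the messages

Let $q$ be uniform. For $z\perp\mathbf 1$, put $p_z=(\mathbf 1+z)/k$. This is a distribution when all $z_i\ge-1$.

Let $Y$ be the output of a channel $W$ on input $X\sim q$, and let $Q$ be its law. Let $\pi_y(x)=W(y\mid x)/(kQ(y))$ be the posterior of $X$. The random vector $\pi_Y$ has mean $q$; let $C(W)$ be its covariance matrix. Under either constraint,
$$
\operatorname{tr}C(W)\le3\tau/k,\qquad\|C(W)\|\le3\kappa/k. \tag{2}
$$
For communication, this follows from
$$
\operatorname{tr}C(W)\le\mathbb E\max_x\pi_Y(x)=\frac1k\sum_y\max_xW(y\mid x)\le\frac\tau k
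$$
and, by Jensen's inequality,
$$
\theta^\top C(W)\theta\le\mathbb E\langle\pi_Y,\theta\rangle^2\le\mathbb E\,\theta_X^2=\|\theta\|^2/k.
$$
For privacy, $k\pi_y(x)\in[e^{-\rho},e^\rho]$, so $\|C(W)\|\le\operatorname{tr}C(W)\le(e^\rho-1)^2/k\le3\rho^2/k$.

Under $p_z$, the message has likelihood ratio $1+\langle\pi_y,z\rangle$ with respect to $Q$. The product of the ratios for $z$ and $z'$ has $Q$-expectation $1+z^\top C(W)z'$, which is therefore nonnegative.

Now fix a protocol and a seed $u$, and put $M_u=\sum_{i=1}^nC(W_{u,i})$. Let $Q_u$ be the joint law of the messages under $q$. Let $P_u$ be their joint law when a random $Z$ is drawn once and all users sample from $p_Z$. Write $Z'$ for an independent copy of $Z$. Applying Cauchy–Schwarz and expanding the square gives
$$
1+4\,\mathrm{TV}(P_u,Q_u)^2\le\mathbb E_{Q_u}\Big(\frac{dP_u}{dQ_u}\Big)^2=\mathbb E\prod_{i=1}^n\big(1+Z^\top C(W_{u,i})Z'\big)\le\mathbb E\,e^{Z^\top M_uZ'}. \tag{3}
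$$

### One subspace for all seeds

**Lemma 6.** *Fix a correct $n$-user protocol for uniform $q$, and let $0<\eta\le\frac12$. There is a subspace $V\subseteq\mathbf 1^\perp$ with $\dim V>(1-\eta)k-1$ and the following property. If $Z\in V$ is $\gamma$-subgaussian, and $p_Z$ is always a distribution with $\mathrm{TV}(p_Z,q)>\varepsilon$, then $n=\Omega(\sqrt\eta\,n_0/\gamma^2)$.*

*Proof.* Put $M=\sum_uM_u$ and $\lambda=3n\tau2^s/(\eta k^2)$. By (2), $\operatorname{tr}M\le\eta k\lambda$, so fewer than $\eta k$ eigenvalues of $M$ exceed $\lambda$. Let $V$ be the intersection of $\mathbf 1^\perp$ with the span of the remaining eigenvectors.

Let $\Pi$ be the orthogonal projection onto $V$, and put $N_u=\Pi M_u\Pi$. Since $0\preceq M_u\preceq M$, we have $\|N_u\|\le\lambda$. By (2), also $\|N_u\|\le3n\kappa/k$ and $\operatorname{tr}N_u\le3n\tau/k$. So for **every** seed,
$$
\operatorname{tr}N_u^2\le\|N_u\|\operatorname{tr}N_u\le\frac{3n\tau d}{\eta k^2}\cdot\frac{3n\tau}{k}=\frac{9n^2}{\eta\,n_0^2}.
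$$

Put $\beta=9\gamma^4n^2/(\eta n_0^2)$. We must show that $\beta=\Omega(1)$, so assume $\beta<1$. Let $G,G'$ be independent standard Gaussian vectors. Subgaussianity says that $\mathbb Ee^{\langle\theta,Z\rangle}\le\mathbb Ee^{\langle\theta,\gamma G\rangle}$. Apply this to $Z$ and then to $Z'$. If $\nu_j$ are the eigenvalues of $N_u$, we obtain
$$
\mathbb E\,e^{Z^\top M_uZ'}=\mathbb E\,e^{Z^\top N_uZ'}\le\mathbb E\,e^{\gamma^2G^\top N_uG'}=\prod_j(1-\gamma^4\nu_j^2)^{-1/2}\le(1-\beta)^{-1/2}.
$$
Correctness forces $\mathrm{TV}(P_u,Q_u)\ge1-2\delta$ for some $u$. By (3), $(1-\beta)^{-1/2}\ge1+4(1-2\delta)^2$, so $\beta=\Omega(1)$. $\blacksquare$

*Proof of the lower bound in Theorem 1 for $\varepsilon\le1/50$.* Take $V$ from Lemma 6 with $\eta=\frac12$, so that $\dim V\ge\lfloor k/2\rfloor\ge k/3$. The vector $Z$ of Lemma 5 has $\|Z\|_1\ge\|Z\|^2/2\ge k/12$. Put $\gamma=25\varepsilon\le\frac12$. Then $\gamma Z$ is $\gamma$-subgaussian, $p_{\gamma Z}$ is a distribution, and
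$$
\mathrm{TV}(p_{\gamma Z},q)=\frac{\gamma\|Z\|_1}{2k}\ge\frac\gamma{24}>\varepsilon.
$$
Lemma 6 gives $n=\Omega(n_0/\varepsilon^2)$. $\blacksquare$

## 5. Extension to large distances

For $1/50<\varepsilon\le\varepsilon_0$, it suffices to show that $n=\Omega(n_0)$. Put $\eta=(1-\varepsilon_0)/5$.

**Suppose that $k\ge2/\eta$.** Take $V$ from Lemma 6. We iterate Lemma 5, starting at $z=0$. Call coordinate $i$ *frozen* if $z_i\notin[-1+\eta,\,1/\eta]$. Let $V_z$ consist of the vectors in $V$ that are orthogonal to $z$ and vanish on the frozen coordinates. While $\dim V_z\ge\eta k$, draw $Z$ from Lemma 5 for $V_z$ and add $\eta Z/2$ to $z$.

The point $z$ stays in $[-1,2/\eta]^k$, and $\|z\|^2$ grows by at least $\eta^3k/8$ per round. So there are at most $32/\eta^5$ rounds. Each increment is $(\eta/2)$-subgaussian given the past, so the final $z$ is $\gamma$-subgaussian with $\gamma^2=8/\eta^3$.

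At the end, more than $\dim V-1-\eta k\ge(1-3\eta)k$ coordinates are frozen. At most $\eta k$ of them exceed $1/\eta$, because $p_z$ is a distribution. The other frozen coordinates have $q$-mass above $1-4\eta$ and $p_z$-mass below $\eta$. Hence $\mathrm{TV}(p_z,q)>1-5\eta=\varepsilon_0$, and Lemma 6 gives $n=\Omega(n_0)$.

**Suppose that $k<2/\eta$.** Then $n_0=O(1/\tau)$. Any point mass equals $p_z$ for some $z$ with $\|z\|\le k$. For this $z$ and any protocol, the right side of (3) is at most $e^{3n\tau k}$. So distinguishing a point mass from the uniform distribution requires $n=\Omega(1/\tau)$. By the triangle inequality, so does distinguishing two point masses. The first statement gives the bound for the uniform reference when $\varepsilon<1-1/k$. The second gives it for a point-mass reference for every $\varepsilon\le\varepsilon_0$.

This completes the proof of Theorem 1. $\blacksquare$
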